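# The Shape of the Stock Price Response to Long-Memory Demand

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask what form the expected price change $\langle G\rangle_\Omega$ takes, for a given demand imbalance $\Omega$, when large orders are split over time. We compute the whole curve for overlapping orders with power-law sizes and decaying square-root impact, a setting in which earlier theory stopped at covariances. We prove that (a) under an explicit condition the response per share falls with $|\Omega|$ on every time scale; (b) independent orders produce two kinds of master curve, neither of which saturates; (c) a Gaussian long-memory background makes the response linear up to a sharp knee, past which it reverses; and (d) at large imbalance the squared volatility per trade falls linearly with the relative imbalance. The proof of (a) maps the problem onto a ferromagnet.

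---

The equation of state of a magnet can be measured, but it can also be calculated from the statistics of the spins. For a stock, the analogous curve gives the mean price change $G$ as a function of the imbalance between buying and selling. Plerou, Gopikrishnan, Gabaix and Stanley [1] measured this curve, found it concave, and fitted it with a hyperbolic tangent. They also found that the volatility per trade is largest when demand is balanced. Here we calculate both quantities for a market whose order flow has long memory.

Patzelt and Bouchaud [2] showed that the curves for windows of length $T$ collapse onto one master curve, of width about $T^{3/4}$ and height about $T^{1/2}$. For the imbalance in trade signs the curve turns back toward zero, and the frequency of price changes is tent-shaped. They posed the form of the master curve as a problem for theory.

For independent trades, Gerig, Farmer and Lillo [3] obtained a closed expression for the response and the scaling of its initial slope. Real order flow has long memory, because large "metaorders" are executed in pieces [4], and price fluctuations in such models have been solved exactly [5]. Maitrier and Bouchaud [6] included impact decay, but judged the conditional expectation too intricate and computed covariances instead. Their simulations showed no concavity, and they attributed the observed concavity to a selection bias [7]. We show that concavity and reversal also arise without such a bias.

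We use the continuum version of the metaorders of Refs. [6,7]. Buy and sell metaorders each start at Poisson rate $\nu$. Each has a duration $s$ with density $\mu s^{-1-\mu}$ on $s\ge1$, where $1<\mu<2$. It also has an independent trading speed $q$ with log-normal density $\xi$. At age $t>0$ it has displaced the price in its own direction by $\sqrt{qs}\,h(t/s)$, where

$$h(z)=\int_0^{\min(z,1)}u^{\,b-1/2}(z-u)^{-b}\,du,\qquad 0\le b<\tfrac12 . \tag{1}$$

Impact thus grows as a square root during execution and then decays as $t^{-b}$. We put $\beta=\frac12+b$.

In the window $[0,T]$, metaorder $j$ has sign $\epsilon_j$, trades $v_j$ shares, and changes the price by $\epsilon_jg_j$. We write

$$\Omega=Z+\sum_j\epsilon_jv_j,\qquad G=W+\sum_j\epsilon_jg_j . \tag{2}$$

The pair $(Z,W)$ is centered Gaussian and independent of the metaorders, with $\langle Z^2\rangle=\sigma^2$ and $\langle ZW\rangle=C$. It represents a background of many small correlated orders (cf. Ref. [8]). If $q$ counts trades instead of shares, Eq. (2) describes the number imbalance $\Phi$.

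Let $n(v)\,dv$ be the mean number of buy metaorders with volume in $dv$, and let $m(v)\,dv$ be the mean sum of their $g_j$. Extend $n$ evenly and $m$ oddly to $v<0$; unmarked integrals over $v$ run over the whole line. Define

$$\Psi(k)=\tfrac12\sigma^2k^2+\int(1-\cos kv)\,n(v)\,dv,\qquad M(k)=Ck+\int m(v)\sin kv\,dv . \tag{3}$$

Then $\langle e^{ik\Omega}\rangle=e^{-\Psi}$. Gaussian integration by parts and the Mecke formula for Poisson sums [9] give $\langle Ge^{ik\Omega}\rangle=iMe^{-\Psi}$. Hence, if $p$ is the density of $\Omega$, the response $R(x)\equiv\mathbf E(G\,|\,\Omega=x)$ is

$$R(x)=\frac{-Cp'(x)+(m*p)(x)}{p(x)}=\frac{\int_0^\infty M(k)\,e^{-\Psi(k)}\sin kx\,dk}{\int_0^\infty e^{-\Psi(k)}\cos kx\,dk}. \tag{4}$$

This is the Poisson counterpart of the expression in Ref. [3], and its first term is Tweedie's formula [10]. It holds for any Poisson system of orders with symmetric signs. Since $R$ is odd, we take $x>0$.

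We first ask why the response bends. A positive curve that turns back toward zero cannot have $R''\le0$ everywhere. The appropriate notion of concavity is therefore that the response per share, $R(x)/x$, decreases. Suppose that the orders fall into classes of typical size $\theta$, in the sense that for $v>0$

$$v\,n(v)=\int e^{-v/\theta}\,U(d\theta),\qquad m(v)=\int\lambda(\theta)\,e^{-v/\theta}\,U(d\theta), \tag{5}$$

with $U$ a positive measure. The first condition defines the symmetric Thorin class [11], and $\lambda(\theta)$ is the impact per share in class $\theta$.

**Result 1.** *Assume Eq. (5) with $\lambda\ge0$ nonincreasing. If $\sigma>0$, assume also $C/\sigma^2\ge\sup\lambda$. Let $\Psi$ and $M$ be finite, and let $e^{-\Psi}$ decay faster than any power of $k$. Then $R(x)/x$ is nonincreasing for all $x>0$.*

No limit in $T$ is taken. The proof [15] shows that the shares of demand variance carried by the classes interact ferromagnetically. A larger imbalance acts as a lower temperature and shifts weight to the large classes, which have the least impact per share.

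Result 1 covers pure power laws for order sizes and impact. It also covers split orders with any law of durations of finite mean, if speeds have intensity $e^{-q}dq/q$ and impact is proportional to speed. In that case $\theta$ is the time an order spends in the window, and $\lambda(\theta)$ is the mean impact per share of such orders.

Next, we find the functional form of $R$ for large $T$ in the model of Eq. (1). Below, $K$ denotes constants independent of $T$ and $v$, the sign $\sim$ means that the ratio tends to 1, and $\asymp$ means that it stays between two positive constants. For all $v>0$ we have [16]

$$n(v)\le KTv^{-1-\mu},\qquad |n'(v)|\le KTv^{-2-\mu},\qquad |m(v)|\le KT^{1-b}(1+v)^{\beta-1-\mu}, \tag{6}$$

and $n(v)\asymp Tv^{-1-\mu}$ for $1\le v=O(T)$. When $v\to\infty$ with $v/T\to0$,

$$n(v)\sim ATv^{-1-\mu},\qquad n'(v)\sim-\frac{1+\mu}{v}\,n(v),\qquad \frac{m(v)}{n(v)}\sim IT^{-b}v^{\beta}. \tag{7}$$

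Here $A=\nu\mu\langle q^\mu\rangle$ and $I=\langle q^{\mu-b}\rangle/[\beta(1-b)\langle q^\mu\rangle]$. Impact decay thus raises the effective impact exponent from $\frac12$ to $\beta$.

Consider first independent metaorders, with the background reduced to a weak noise that does not move the price. Put

$$c_\mu=\frac{\pi}{\Gamma(1+\mu)\sin(\pi\mu/2)},\qquad L=(c_\mu AT)^{1/\mu},\qquad a=\min(1,\mu-\beta).$$

**Result 2.** *Let $C=0$ and $1\le\sigma=o(L)$. Uniformly for bounded $y$,*

$$\frac{R(Ly)}{R_T}\to F_a(y)\equiv\frac{\int_0^\infty k^a e^{-k^\mu}\sin ky\,dk}{\int_0^\infty e^{-k^\mu}\cos ky\,dk}. \tag{8}$$

*The height $R_T$, given explicitly in Note [17], and the tail of $F_a$ behave as follows.*

| Case | $R_T\asymp$ | $F_a(y)$ as $y\to\infty$ |
|---|---|---|
| $\beta>\mu-1$ | $T^{\beta/\mu-b}$ | $\sim\mathrm{const}\cdot y^{\beta}$ |
| $\beta=\mu-1$ | $T^{1-b-1/\mu}\ln T$ | $\sim(1+\mu)/y$ |
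| $\beta<\mu-1$ | $T^{1-b-1/\mu}$ | $\sim(1+\mu)/y$ |

*In every case $F_a(y)/y$ is strictly decreasing, starting from $\Gamma(\frac{a+2}{\mu})/\Gamma(\frac1\mu)$.*

The master curve therefore either grows without bound or turns over, and it never saturates as a hyperbolic tangent does. In the last two cases it is minus the logarithmic derivative of a Lévy stable density, whatever the details of impact. Permanent square-root impact with $\mu=3/2$ lies exactly on the boundary. For $\mu=3/2$ and $b=1/4$, the typical values in Ref. [7], the curve bends only from $y$ to $y^{3/4}$.

The heights in Result 2 all grow more slowly than the measured $T^{1/2}$. We therefore turn to a market dominated by the long-memory background, and assume

$$\sigma\asymp T^H,\qquad C\asymp T^{H+1/2},\qquad 1/\mu<H<1 . \tag{9}$$

The second relation holds when $W$ is diffusive and its correlation with $Z$ stays bounded away from zero. Let $\phi$ be the density of $Z$. Define $w(x)=0$ for $x<\sigma$, and otherwise

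$$w(x)=\frac{ATx^{-1-\mu}}{ATx^{-1-\mu}+\phi(x)} .$$

**Result 3.** *Under Eq. (9), uniformly on any range $0<x\le o(T)$,*

$$R(x)\sim[1-w(x)]\,\frac{Cx}{\sigma^2}+w(x)\left[\frac{(1+\mu)C}{x}+IT^{-b}x^\beta\right]. \tag{10}$$

The proof is in Notes [18,19]. Since $w/(1-w)\asymp T^{1-\mu H}(x/\sigma)^{-1-\mu}e^{x^2/2\sigma^2}$, the weight $w$ switches from 0 to 1 at the knee

$$x_c=\sigma\sqrt{2(\mu H-1)\ln T}. \tag{11}$$

For any fixed $\varepsilon>0$, the response is linear, $R\sim Cx/\sigma^2$, below $(1-\varepsilon)x_c$. Above $(1+\varepsilon)x_c$ it is given by the last bracket in Eq. (10). It therefore drops across the knee by a factor of order $\ln T$. It then decays as $1/x$ up to

$$x_m\asymp T^{(H+1/2+b)/(3/2+b)},$$

and only beyond $x_m$ does it rise again as $x^\beta$. For $\mu=3/2$ and $H=3/4$, the peak has position $\asymp T^{3/4}\sqrt{\ln T}$ and height $\asymp T^{1/2}\sqrt{\ln T}$.

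The two terms of Eq. (10) describe two ways of producing an imbalance. Below the knee the imbalance is collective. Above it, one metaorder is responsible and the background is nearly balanced. This switch is familiar from large deviations [12] and from Bayesian outlier rejection [13]. A related effect of heavy tails has been found in an equilibrium order book with informed traders [14].

The proof also gives, for $x=o(x_m)$,

$$R(x)\sim C\,\frac{d}{dx}\big[-\ln p(x)\big]. \tag{12}$$

The response is thus the slope of the "free energy" of demand. Up to one overall factor, it can be predicted from the histogram of $\Omega$ alone. Under Eq. (12), the fit $A_0\tanh(A_1x)$ of Ref. [1] is equivalent to $p\propto[\cosh(A_1x)]^{-A_0/(CA_1)}$. Saturation thus requires an exponential tail of demand, while a power-law tail gives a reversal.

Finally, we consider the number of trades $N$ and the mean squared price step $\chi^2=V/N$, where $V=\sum_i\delta p_i^2$. We read Eq. (2) as describing $\Phi$ and add two assumptions:

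- Without conditioning, $N/T\to N_0>0$ and $V/T\to N_0\chi_0^2$ in probability.
- Inserting a metaorder with $v=O(T)$ trades raises $N$ by $v$ and changes $V$ by $o(T)$.

The second assumption is natural for square-root impact, where the $k$th trade moves the price by $O(k^{-1/2})$.

**Result 4.** *Under these assumptions and Eq. (9), conditionally on $\Phi=yT$ with $y\ne0$ fixed,*

$$N\sim N_0T+|\Phi|,\qquad \chi^2=\chi_0^2\left(1-\frac{|\Phi|}{N}\right)+o(1) \tag{13}$$

*in probability* [20].

The first relation is the linear growth of activity seen in Ref. [1]. The second has the tent shape that Ref. [2] found for the frequency of price changes. Volatility per trade peaks at zero demand because one-sided flow adds many trades that hardly move the price. No divergent susceptibility is involved.

These are theorems about models, and we have not tested them on data. The exponents in Eq. (9) are inputs; the shape, the knee and the reversal are derived. We treat correlations between orders through an independent Gaussian background, so the variant of Ref. [6] with correlated metaorder signs is not covered. For log-normal speeds, Result 1 applies to the limit curves but not at finite $T$. Since $x_c/\sigma$ grows only as $\sqrt{\ln T}$, the regimes of Eq. (10) need not be well separated within a trading day, and Eq. (4) should then be used for fitting.

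---

[1] V. Plerou, P. Gopikrishnan, X. Gabaix, and H. E. Stanley, Phys. Rev. E **66**, 027104 (2002); cond-mat/0106657.

[2] F. Patzelt and J.-P. Bouchaud, Phys. Rev. E **97**, 012304 (2018). Their companion paper, arXiv:1708.02411, compares the curves with calibrated propagator models.

[3] A. Gerig, J. D. Farmer, and F. Lillo, *A theory of aggregate market impact* (2008); see the account in J.-P. Bouchaud, J. D. Farmer, and F. Lillo, arXiv:0809.0822. Result 2 is the counterpart of their analysis for split orders with decaying impact.

[4] F. Lillo, S. Mike, and J. D. Farmer, Phys. Rev. E **71**, 066122 (2005).

[5] Y. Sato, S. Fujiwara, and K. Kanazawa, arXiv:2608.00988.

[6] G. Maitrier and J.-P. Bouchaud, arXiv:2506.07711, Sec. 6.

[7] G. Maitrier, G. Loeper, and J.-P. Bouchaud, arXiv:2509.05065, Secs. 2 and 4.4.

[8] J. Muhle-Karbe, Y. Ouazzani Chahdi, M. Rosenbaum, and G. Szymanski, arXiv:2601.23172.

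[9] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Ch. 4.

[10] B. Efron, J. Am. Stat. Assoc. **106**, 1602 (2011).

[11] L. Bondesson, *Generalized Gamma Convolutions and Related Classes of Distributions and Densities* (Springer, 1992). For related work on conditional shares of a sum, see B. Efron, Ann. Math. Stat. **36**, 272 (1965), and N. Mohammed and E. Furman, arXiv:2609.36177.

[12] A. V. Nagaev, Theory Probab. Appl. **14**, 51 (1969); I. Armendáriz and M. Loulakis, arXiv:0912.1516. Notes [18] and [20] adapt this "one big jump" idea.

[13] A. P. Dawid, Biometrika **60**, 664 (1973).

[14] U. Çetin, M. Lin, and G. Livieri, arXiv:2607.01198.

[15] *Proof of Result 1.* We use the FKG inequality in the following form. Let a probability law on $(0,1)^d$ have density $e^E$ with respect to a product measure, with $\partial_i\partial_jE\ge0$ for $i\ne j$. Then any two bounded increasing functions have nonnegative covariance. See C. M. Fortuin, P. W. Kasteleyn, and J. Ginibre, Commun. Math. Phys. **22**, 89 (1971), and S. Karlin and Y. Rinott, J. Multivariate Anal. **10**, 467 (1980).

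Inserting Eq. (5) in Eq. (3) gives

$$\Psi=\tfrac12\sigma^2k^2+\int\ln(1+\theta^2k^2)\,U(d\theta),\qquad M=Ck+\int\frac{2\lambda(\theta)\,\theta^2k}{1+\theta^2k^2}\,U(d\theta).$$

Suppose first that $\sigma=C=0$ and that $U$ has masses $u_i$ at $\theta_1>\dots>\theta_r$, so that $\lambda_1\le\dots\le\lambda_r$. Let $\tau_i$ be independent gamma variables with shape $u_i$ and scale $\theta_i^2$. Given these, let $X_i$ be independent centered Gaussians with variance $2\tau_i$. The pair $\Omega=\sum X_i$, $G=\sum\lambda_iX_i$ has the same $\Psi$ and $M$, and hence the same $R$.

Put $\tau=\sum\tau_i$ and $z_i=\tau_i/\tau$. Given the $\tau_i$ and $\Omega$, the mean of $X_i$ is $z_i\Omega$. Also, the law of $\Omega$ given the $\tau_i$ depends only on $\tau$. Therefore

$$R(x)/x=\mathbf E\big(\bar\lambda(\tau)\,\big|\,\Omega=x\big),\qquad \bar\lambda(\tau)=\mathbf E\Big(\sum\lambda_iz_i\,\Big|\,\tau\Big).$$

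Given $\tau$, the vector $z$ has the Dirichlet law with parameters $u_i$, reweighted by $\exp(-\tau\sum z_i\theta_i^{-2})$. With $S_j=z_1+\dots+z_j$, summation by parts shows that this weight is proportional to $e^E$, where

$$E=\tau\sum_{j<r}J_jS_j,\qquad J_j=\theta_{j+1}^{-2}-\theta_j^{-2}>0 .$$

Under the Dirichlet law the ratios $B_j=S_j/S_{j+1}$ are independent, and $S_j=B_jB_{j+1}\cdots B_{r-1}$. So $E$ is a polynomial with positive coefficients in the "spins" $B_j$, and each $S_j$ is increasing in them. The FKG inequality gives

$$\frac{d}{d\tau}\mathbf E(S_i\,|\,\tau)=\sum_jJ_j\,\mathrm{Cov}(S_i,S_j\,|\,\tau)\ge0 .$$

Since $\sum\lambda_iz_i=\lambda_r-\sum_{j<r}(\lambda_{j+1}-\lambda_j)S_j$, the function $\bar\lambda$ is nonincreasing. The law of $\tau$ given $\Omega=x$ is its original law reweighted by $\tau^{-1/2}e^{-x^2/4\tau}$. The ratio of this weight at a larger $x$ to that at a smaller $x$ increases with $\tau$, so $\tau$ increases stochastically with $x$. Hence $R(x)/x$ is nonincreasing.

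In the general case, truncate $U$ to a compact interval, divide the interval into small bins, and replace each bin by an atom carrying the $U$-average of $\lambda$. If $\sigma>0$, add an atom of mass $\sigma^2/2\eta^2$ at a still smaller point $\eta$, with $\lambda=C/\sigma^2$. The ordering of $\lambda$ is preserved. Refining the construction and letting $\eta\to0$ gives $\Psi_l\to\Psi$ and $M_l\to M$ pointwise. Moreover $M_l(k)\le M_l(1)\max(k,1/k)$, because $M_l/k$ decreases and $kM_l$ increases.

Monotonicity of $R(x)/x$ is equivalent to

$$\langle Gf_1(\Omega)\rangle\,\langle\Omega f_2(\Omega)\rangle\ge\langle Gf_2(\Omega)\rangle\,\langle\Omega f_1(\Omega)\rangle$$

for all smooth $f_1,f_2\ge0$ with compact supports in $(0,\infty)$, the support of $f_1$ lying to the left of that of $f_2$. The averages $\langle\Omega f\rangle$ converge by weak convergence. The average $\langle Gf\rangle$ is $1/\pi$ times the integral over $k>0$ of $Me^{-\Psi}$ against the sine transform of $f$. That transform is $O(k)$ at zero and decays rapidly, so $\langle Gf\rangle$ converges by dominated convergence. The inequality therefore passes to the limit. ∎

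[16] *Proof of Eqs. (6) and (7).* Let $\ell$ be the time a metaorder trades inside the window, so that $v=q\ell$. For each sign, the mean density of $\ell$ on $(0,T)$ is

$$\nu\big[(T-\ell)\,\mu\ell^{-1-\mu}\,1_{\ell>1}+2P(s>\ell)\big].$$

The two terms count orders inside the window and orders crossing one end. For $\ell>1$ the sum equals $\nu\ell^{-1-\mu}[\mu T+(2-\mu)\ell]$. Orders covering the window add an atom $\nu T^{1-\mu}/(\mu-1)$ at $\ell=T$.

We obtain $n$ and $n'$ by integrating this measure against $\xi(v/\ell)/\ell$ and $\xi'(v/\ell)/\ell^2$. Substitute $\ell=v/q$. The function $\xi$ is positive, and both $\xi$ and $\xi'$ vanish faster than any power at $0$ and $\infty$. The upper and lower bounds follow, and dominated convergence gives the limits, using $\int q^{1+\mu}\xi'\,dq=-(1+\mu)\langle q^\mu\rangle$.

For $m$, weight each order by $g/\sqrt q$ and integrate against $(v/\ell)^{1/2}\xi(v/\ell)/\ell$. The function $h$ is nonnegative, has bounded variation, and satisfies $h(z)\sim z^{-b}/\beta$ at infinity. Orders inside the window have weighted density

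$$\nu\mu\,\ell^{1/2-\mu}\int_1^{T/\ell}h(z)\,dz\le KT^{1-b}\ell^{\beta-1-\mu},\qquad 1<\ell<T .$$

As $\ell/T\to0$ this is asymptotic to $\nu\mu T^{1-b}\ell^{\beta-1-\mu}/[\beta(1-b)]$. These orders give a part $m_{\rm in}\ge0$ with the bound and the limit claimed for $m$.

Orders crossing one end have weighted density at most $K\langle\sqrt s\,1_{s>\ell}\rangle\le K(1+\ell)^{1/2-\mu}$ in absolute value. By bounded variation, the integral of $|g|$ over starting times is at most $KT\sqrt{qs}$. The atom therefore has weight at most $KT^{3/2-\mu}$ in absolute value. Together,

$$|m-m_{\rm in}|\le K(1+v)^{1/2-\mu}\min(1,T/v).$$

This obeys Eq. (6) and is negligible in Eq. (7). The same variation bound shows that $\langle|G|\rangle$ is finite. Orders completed before the window add a centered term independent of $\Omega$, which does not affect $R$. ∎

[17] *Proof of Result 2.* Put $k=\kappa/L$ in Eq. (4). We have $\int(1-\cos\kappa z)|z|^{-1-\mu}dz=c_\mu\kappa^\mu$, so Eqs. (6) and (7) give $\Psi(\kappa/L)\to\kappa^\mu$.

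The lower bound on $n$, used on $[1/k,2/k]$, gives $\Psi(k)\ge Tk^\mu/K$ for $2/T\le k\le1$. Used on $[1,2]$, it gives $\Psi(k)\ge T/K+k^2/2$ for $k\ge1$. Thus $k\ge1$ contributes an exponentially small amount. On the remaining range, $e^{-\Psi(\kappa/L)}\le Ke^{-\kappa^\mu/K}$.

If $\beta>\mu-1$, then $0<a<1$. Let

$$d_a=2\int_0^\infty z^{-1-a}\sin z\,dz=\frac{\pi}{\Gamma(1+a)\cos(\pi a/2)},\qquad R_T=d_aAI\,T^{1-b}L^{-a}.$$

By Eqs. (6) and (7), $M(\kappa/L)/R_T$ is bounded in absolute value by $K\kappa^a$ and tends to $\kappa^a$.

If $\beta\le\mu-1$, let $D=2\int_0^Lv\,m(v)\,dv$ and $R_T=D/L$. By Note [16], the part $m-m_{\rm in}$ contributes $O(L^{5/2-\mu})=o(T^{1-b})$ to $D$. Hence $D\asymp T^{1-b}$ if $\beta<\mu-1$, and $D\sim2AI\,T^{1-b}\ln L$ at equality. Splitting the integral for $M$ at $|v|=L$ gives

$$|M(\kappa/L)-\kappa R_T|\le K(1+\kappa^3)\,T^{1-b}L^{\beta-\mu}=(1+\kappa^3)\,o(R_T).$$

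In both cases dominated convergence gives Eq. (8). The convergence is uniform for bounded $y$ because the stable density is positive and continuous.

For the tails, rotate the contour slightly into the upper half plane and expand $e^{-k^\mu}$:

$$\int_0^\infty k^ae^{iky-k^\mu}dk=\frac{\Gamma(1+a)}{(-iy)^{1+a}}-\frac{\Gamma(1+a+\mu)}{(-iy)^{1+a+\mu}}+O(y^{-1-a-2\mu}).$$

Divide the imaginary part by the real part at $a=0$. This gives $F_a\sim(c_\mu/d_a)\,y^{\mu-a}$ for $a<1$, and $F_1\sim(1+\mu)/y$. The slope at zero follows from $\int_0^\infty k^je^{-k^\mu}dk=\Gamma(\frac{j+1}{\mu})/\mu$.

For $\mu-1<a<1$, the function $F_a$ is Eq. (4) with $\sigma=C=0$, $n=v^{-1-\mu}/c_\mu$ and $m=v^{-1-a}/d_a$. These satisfy Eq. (5) with $U\propto\theta^{-1-\mu}d\theta$ and $\lambda\propto\theta^{\mu-1-a}$, which is decreasing. By Result 1, $F_a(y)/y$ is nonincreasing, and letting $a\uparrow1$ extends this to $F_1$. Each $F_a(y)/y$ is real analytic and nonconstant, so it is strictly decreasing. ∎

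[18] *The density of demand.* Assume Eq. (9), so that $\omega\equiv T\sigma^{-\mu}\asymp T^{1-\mu H}\to0$. Let $y=x/\sigma\to\infty$. We claim that

$$p^{(j)}(x)\sim\phi^{(j)}(x)+n^{(j)}(x) \tag{14}$$

for $j=0$ if $x=O(T)$, and for $j=1$ if $x=o(T)$.

Put $u=Tx^{-\mu}=\omega y^{-\mu}$ and fix $0<\varepsilon\le1/100$. Take a smooth function $0\le\zeta\le1$ that equals 0 on $[0,\frac12]$ and 1 on $[1,\infty)$. Mark each order as large with probability $\zeta(|v|/\varepsilon x)$, and let $n_>$ be the intensity of large orders. Their mean number is $\Lambda=O(u)$, and $\sup|n_>^{(j)}|=O(ux^{-1-j})$.

Let $S$ be the signed volume of the remaining orders, and let $Y=Z+S$ have density $p_Y$. Then $\langle S^2\rangle\le Kux^2$, so $Y/x\to0$ in probability. Expanding in the number of large orders gives

$$p^{(j)}(x)=e^{-\Lambda}\Big[p_Y^{(j)}(x)+\big\langle n_>^{(j)}(x-Y)\big\rangle\Big]+O(u^2x^{-1-j}).$$

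By bounded convergence, the average is asymptotic to $n^{(j)}(x)$, whose size is $\asymp ux^{-1-j}$. It remains to treat $p_Y^{(j)}(x)=\langle\phi^{(j)}(x-S)\rangle$. The jumps of $S$ are symmetric and at most $\varepsilon x$ in size, so for $t>0$

$$\ln\langle e^{tS}\rangle\le Ku\,(tx)^2e^{\varepsilon tx}.$$

Suppose $y^2\le40\ln(1/\omega)$. At $t=2x/\sigma^2$ the right side is at most $Ky^4\omega^{1/5}\to0$. Also $\langle(xS/\sigma^2)^2\rangle\le Kuy^4\to0$. Hence the ratio

$$\phi(x-S)/\phi(x)=\exp(xS/\sigma^2-S^2/2\sigma^2)$$

is bounded in mean square and tends to 1 in probability. For $j=1$ there is an extra factor $1-S/x$, which tends to 1 in mean square. Thus $p_Y^{(j)}(x)\sim\phi^{(j)}(x)$.

Suppose instead $y^2>40\ln(1/\omega)$. Choosing $\varepsilon tx=\frac12\ln(1/u)$ gives $P(S>x/2)\le Ku^{1/(4\varepsilon)}\le Ku^{25}$. Therefore

$$|p_Y^{(j)}(x)|+|\phi^{(j)}(x)|\le K\sigma^{-1-j}\big(e^{-y^2/10}+u^{25}\big)=o(ux^{-1-j}),$$

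since $e^{-y^2/10}\le\omega^2e^{-y^2/20}$. The two terms of Eq. (14) have the same sign, so the claim follows in both ranges. ∎

[19] *Proof of Result 3.* By Eq. (6),

$$D_*\equiv\int_0^\infty|m(v)|\min(v,T)\,dv\le K(T+T^{5/2-\mu})\ln T .$$

Since $H>1/\mu>\max(\frac12,2-\mu)$, we have $D_*\le CT^{-\delta}$ for some $\delta>0$ and all large $T$. To prove uniformity, it suffices to treat sequences along which $y=x/\sigma$ is bounded or tends to infinity.

Let $y$ be bounded. Since $\omega\to0$, we have $(\Omega-Z)/\sigma\to0$ in probability. Hence $\sigma^{1+j}(p^{(j)}-\phi^{(j)})\to0$ uniformly for $j\le2$. As $p'(0)=0$, this gives $p\sim\phi$ and $-p'\sim x\phi/\sigma^2$. Also

$$|p'(x-v)-p'(x+v)|\le K\sigma^{-3}\min(v,T).$$

The odd function $m*p$ therefore obeys $|m*p|\le Kx\sigma^{-3}D_*=o(C|p'|)$, and $R\sim Cx/\sigma^2$. This agrees with Eq. (10), because $w=O(\omega)$ and $T^{-b}x^\beta\le T^{1/2}\asymp C/\sigma$.

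Let $y\to\infty$, and split $m=m_>+m_<$ with the cutoff of Note [18]. Since $\Omega/x\to0$ in probability, Eqs. (6) and (7) and bounded convergence give

$$(m_>*p)(x)=\langle m_>(x-\Omega)\rangle\sim m(x).$$

Since $m_<$ is odd and supported in $[-\varepsilon x,\varepsilon x]$,

$$|(m_<*p)(x)|\le2D_*\sup_{|x'-x|\le\varepsilon x}|p'(x')|\le KD_*\,\omega^{-40\varepsilon}\,|p'(x)| .$$

The last step uses Eq. (14) and $|n'(x')|\le K|n'(x)|$. In the first range of Note [18] we have $|\phi'(x')|\le Ke^{\varepsilon y^2}|\phi'(x)|$, and in the second $\phi'(x')$ is negligible against $n'(x)$.

Choose $\varepsilon$ so small that $T^{-\delta}\omega^{-40\varepsilon}\to0$. Then $m_<*p=o(C|p'|)$, and Eq. (4) gives

$$R\sim\frac{-Cp'+m}{p}\sim\frac{C\,(x\phi/\sigma^2-n')+m}{\phi+n}.$$

With Eq. (7), this is Eq. (10). For $x=o(x_m)$ we have $m=o(C|n'|)$, which gives Eq. (12). ∎

[20] *Proof of Result 4.* By symmetry take $x=yT$ with $y>0$. Here $\phi(x)=o(n(x))$, so $p(x)\sim n(x)$ by Eq. (14). Configurations with exactly one large order contribute $e^{-\Lambda}\langle n_>(x-Y)\rangle\sim n(x)$ to this density. Their conditional probability therefore tends to 1.

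On this event, the background and the remaining orders have their original law reweighted by $n_>(x-Y)/\langle n_>(x-Y)\rangle$. This factor is bounded and tends to 1 in probability. Their original law is that of the whole market conditioned on having no large order, an event of probability $e^{-\Lambda}\to1$.

The rest of the market thus approaches an unconditioned market in total variation. It supplies $N_0T+o(T)$ trades and a contribution $N_0\chi_0^2T+o(T)$ to $V$. The large order adds $x-Y=x+o(T)$ trades and changes $V$ by $o(T)$. Hence $N/T\to N_0+y$ and $V/N\to\chi_0^2N_0/(N_0+y)$, which is Eq. (13). ∎
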